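# Generators for Symbolic Powers of Nine or Fewer General Points of $\mathbf P^2$: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, valid in every characteristic, of Harbourne's determination of the graded Betti numbers of the symbolic powers of the ideal of $r\le 9$ general points of $\mathbf P^2$. For six, seven and eight points, a second contraction of the blown-up plane reduces the problem to the cohomology of $\mathcal O(n)$ and $\Omega(n)$ on $\mathbf P^2$.

## I. Introduction

Let $R=k[x_0,x_1,x_2]$, with $k$ algebraically closed, and let $I\subset R$ be a homogeneous ideal. The number $\nu_{d+1}$ of minimal generators of $I$ in degree $d+1$ is the dimension of the cokernel of the multiplication map $\mu_d:I_d\otimes R_1\to I_{d+1}$.

**Definition I.1**: The ideal $I$ has the *maximal rank property* if every $\mu_d$ is injective or surjective.

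The ideals considered here are the symbolic powers $I=I(p_1)^m\cap\cdots\cap I(p_r)^m$ of ideals of points $p_1,\dots,p_r\in\mathbf P^2$. In the terminology of [H1], the Generalized Ideal Generation Conjecture (GIGC) for $r$ asserts that, for each $m>0$, this ideal has the maximal rank property when the points are general.

**Theorem I.2** (Harbourne [H1]): *Among the values $1\le r\le 9$, the GIGC is true exactly for $r=1,4,9$.*

Harbourne proves more: he finds the rank of every $\mu_d$, and hence the modules in a minimal free resolution of $I$. The heart of his result is that maximal rank holds for the numerically effective classes involved, apart from three families with cokernels of dimension 7, 48 and 16. We prove all of this (Lemma II.5 and Theorems III.i.1, III.ii.1 and III.iii.1).

The difficulty lies in the range $6\le r\le 8$. The proof in [H1] runs through the residues of $m$ modulo 2, 3 or 6, studies multiplication maps on rational cubics and sextics, and treats some twenty small multiplicities separately. The revised version [H2] is also organized by residues. Arbitrary multiplicities are handled in [Cat] for $r\le5$, in [F] for $r=6$, in [H3] for $r=7$ and in [FHH] for $r=8$; the last uses the seven-point theorem and a further case analysis.

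Our proof rests on one observation. For $6\le r\le 8$, the blow-up $\pi:X\to\mathbf P^2$ has a second contraction $\pi':X\to\mathbf P^2$ which is symmetric in the points. For $r=6,8$, the bundles $\pi^*\Omega$ and $\pi'^*\Omega$ agree up to a twist. For $r=7$, the bundle $\pi^*\Omega$ is an extension of two symmetric line bundles. Both facts follow from one short lemma. They apply to all multiplicities at once, and the exceptional dimensions appear as $7\binom22$, $2\cdot8\binom32$ and $2\cdot 8\binom22$.

Several ingredients have earlier sources. Removing fixed components, inducting along a conic or cubic, and the argument for Proposition II.6 come from [Cat] and [H1]. The first assertion of Lemma II.2(a) is used for cubics in [FHH]. The cotangent bundle is applied to fat points in [GHI1], and classes of anticanonical degree 2 with a linear syzygy, as in Lemma II.3, are singled out in [GHI2]. That seven general points are the zeros of a section of $\Omega(4)$ is classical. The isomorphism for $r=6,8$ is an instance of the principle that an exceptional bundle on a del Pezzo surface is determined by its rank and Chern classes (see [Go], [KO]). None of these results is assumed below.

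Section II contains the lemmas and the reduction to numerically effective classes. Section III treats in turn $r\le5$, $6\le r\le8$ and $r=9$.

## II. Background on Surfaces

Let $\pi:X\to\mathbf P^2$ blow up distinct points $p_1,\dots,p_r$. Write $L$ for the pullback of a line, $E_i$ for the exceptional curves, and $E=\sum E_i$, so that $K_X=-3L+E$. A class $dL-mE$ with $m\ge0$ is *uniform*, and we abbreviate it to $(d,m)$. Its space of sections is $I_d$. We shorten "numerically effective" to "nef".

For any class $F$, let $\rho(F)$ and $\sigma(F)$ be the dimensions of the kernel and cokernel of
$$\mu_F:H^0(F)\otimes R_1\to H^0(F+L).$$
With $h(d)=\dim I_d$, we have
$$\nu_{d+1}=h(d+1)-3h(d)+\rho(dL-mE).\tag{1}$$
The minimal free resolution of $I$ has length one, so the number of minimal relations of degree $d$ is $\nu_d-\Delta^3h(d)$, where $\Delta h(d)=h(d)-h(d-1)$. It therefore suffices to find $h^0$ and $\rho$ for uniform classes.

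Let $\Omega$ be the cotangent bundle of $\mathbf P^2$ and put $M=\pi^*(\Omega(1))$. The Euler sequence
$$0\to M\to R_1\otimes\mathcal O_X\to\mathcal O_X(L)\to0$$
shows that
$$\rho(F)=h^0(M(F)),\qquad \sigma(F)\le h^1(M(F)),\ \text{ with equality if } h^1(F)=0.\tag{2}$$
It also gives $c_1(M)=-L$ and $c_2(M)=1$. Since $M$ has rank two, $M^\vee\cong M(L)$. Riemann–Roch and the twisting formula for $c_2$ give
$$\chi(M(F))=3\chi(F)-\chi(F+L)=F\cdot(F-L-K_X),\qquad c_2(M(F))=1+F\cdot(F-L).\tag{3}$$

Call a bundle *acyclic* if its $H^1$ and $H^2$ vanish. On $\mathbf P^2$, the bundle $\mathcal O(n)$ is acyclic for $n\ge-2$, and $\Omega(n)$ is acyclic for $n\ge1$. Moreover, $h^0(\Omega(n))$ is $0$ for $n\le1$ and $n^2-1$ for $n\ge2$. Pulling a bundle back by $\pi$ does not change its cohomology.

**Lemma II.1**: *Let $V$ be a bundle of rank $v$ on $\mathbf P^2$, let $Y$ be the sum of $s$ distinct curves $E_i$, and let $j\ge0$. Then $W=(\pi^*V)(jY)$ has $h^0(W)=h^0(V)$. If $V$ is acyclic, then $h^1(W)=sv\binom j2$ and $h^2(W)=0$.*

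**Proof**: For $j\ge1$, the quotient $W/W(-Y)$ consists of $v$ copies of $\mathcal O_{\mathbf P^1}(-j)$ on each of the $s$ curves. It has $h^0=h^2=0$ and $h^1=sv(j-1)$. Now induct on $j$. ◇

**Lemma II.2**: *Suppose the points lie on a smooth conic or cubic, of genus $g\in\{0,1\}$, with proper transform $C$.*

*(a) The bundle $M(F)|_C$ has $H^0=0$ if $F\cdot C\le g$, and $H^1=0$ if $F\cdot C\ge2g$.*

*(b) Let $F=lL+tC$ with $l,t\ge0$. If the numbers $(lL+iC)\cdot C$, for $1\le i\le t$, are all at least $2g-1$, then $\mathcal O_X(F)$ is acyclic. If they are all at least $2g$, then so is $M(F)$.*

*(c) If $g=1$ and $r\le9$, then $H^0(M(F))=0$ for every class $F$ with $F\cdot C\le1$.*

**Proof**: (a) The space $H^0(M(F)|_C)$ is the kernel of $H^0(\mathcal O_C(F))\otimes R_1\to H^0(\mathcal O_C(F+L))$. If $F\cdot C\le g$, then $h^0(\mathcal O_C(F))\le1$. The kernel is then zero, because $C$ is integral and no nonzero linear form vanishes on it. By Serre duality, $H^1(M(F)|_C)$ is dual to $H^0(M(L+K_X+C-F)|_C)$. As $(L+K_X+C-F)\cdot C=3g-F\cdot C$, the second assertion follows from the first.

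(b) Both $\mathcal O_X(lL)$ and $M(lL)$ are acyclic. Add $C$ one copy at a time. At each step the restriction to $C$ has no $H^1$, by its degree in the first case and by (a) in the second.

(c) A nonzero section, vanishing to order exactly $i\ge0$ along $C$, would give a nonzero section of $M(F-iC)|_C$. This contradicts (a), since $C^2=9-r\ge0$. ◇

The next lemma is the main tool.

**Lemma II.3**: *Suppose the points lie on a smooth cubic whose proper transform $C=-K_X$ is ample. Let $A$ be a class with $A\cdot C=2$ and $(2A-L)^2=-3$. Then there is a nonsplit exact sequence*
$$0\to\mathcal O_X\to M(A)\to\mathcal O_X(2A-L)\to0.$$

**Proof**: We have $A\cdot(A-L)=-1$, so (3) gives $\chi(M(A))=1$ and $c_2(M(A))=0$. We apply Lemma II.2(c) three times.

First, $h^2(M(A))=h^0(M(L-C-A))=0$, since $(L-C-A)\cdot C=1-C^2$. Thus $M(A)$ has a nonzero section.

Second, this section does not vanish along a curve $Y$, since $(A-Y)\cdot C\le1$. Its zero scheme is therefore finite, of length $c_2(M(A))=0$. So it vanishes nowhere, and its cokernel is the line bundle $\det M(A)=\mathcal O_X(2A-L)$.

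Third, a splitting would give a nonzero section of $M(L-A)$, whereas $(L-A)\cdot C=1$. ◇

**Remark II.4**: From now on $r\le9$ and the points are general. We use only the following standard consequences of generality.

- For $2\le r\le5$, the points lie on a smooth conic, with proper transform $C$.
- For $6\le r\le9$, the points lie on a smooth cubic, with proper transform $C$.
- For $6\le r\le8$, the class $C=-K_X$ is ample [D].
- For $r=9$ and a given $m$, the bundles $\mathcal O_C(iC)$, $1\le i\le m$, are nontrivial.

We recall the second contraction. For $1\le i\le r$, put $N_i=2L-E+E_i$ if $r=6$, $N_i=C-E_i$ if $r=7$, and $N_i=2C-E_i$ if $r=8$. Then $N_i\cdot N_j=-\delta_{ij}$ and $N_i\cdot C=1$. Each $N_i$ is effective by Riemann–Roch, integral because $C$ is ample, and smooth rational by adjunction. Contracting these $r$ disjoint $(-1)$-curves gives a smooth rational surface of Picard number one, hence a morphism $\pi':X\to\mathbf P^2$.

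Let $N=\sum N_i$ and let $H$ be the pullback of a line under $\pi'$, so that $C=3H-N$. Since $C\cdot N_i=1$, the curve $\pi'(C)$ is a smooth cubic through the points $\pi'(N_i)$. Thus *Lemmas II.1–II.3 also apply to $\pi'$*, with $H$, $N_i$ and $M'=\pi'^*(\Omega(1))$ in place of $L$, $E_i$ and $M$.

The table lists $H$ and $N$ for $r=6,7,8$, and defines them for the other values of $r$.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $H$ | (1,1) | (2,1) | (2,1) | (2,1) | (5,2) | (5,2) | (8,3) | (17,6) | (3,1) |
| $N$ | – | (1,1) | (3,2) | – | (2,1) | (12,5) | (21,8) | (48,17) | – |

The class $H$ is always nef. Indeed, for $r\le4$ and $r=9$ it is the class of an integral curve of nonnegative square, and for $r=5$ we have $H=L+2C$ and $H\cdot C=0$. Whenever $N$ is defined, it is a sum of disjoint $(-1)$-curves $N_i$ orthogonal to $H$. For $r=2,3$ these come from the lines joining the points, and for $r=5$ we have $N=C$. ◇

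**Lemma II.5**: *Write $H=(p,q)$. Let $F=(d,m)$ be uniform and put $b=pm-qd$. Then $F$ is nef if and only if $b\le0$. Suppose $b>0$.*

*(a) If $r=1,4,9$, then $h^0(F)=0$.*

*(b) Otherwise $F=aH+bN$ for an integer $a$, and $h^0(F)=h^0(aH)$ and $\rho(F)=\rho(aH)$. Both vanish if $a<0$.*

**Proof**: If $b\le0$, then $qF=mH-bL$ is nef. Let $b>0$. In case (a), $F\cdot H=-pb<0$, so $F$ is neither nef nor effective.

In case (b), the pairs $H$ and $N$ in the table have determinant 1, which gives the expression for $F$. For $u>0$, the class $aH+uN$ meets each $N_i$ negatively. Hence $F$ is not nef, and multiplication by the equation of $bN$ is an isomorphism $H^0(aH)\to H^0(F)$. It identifies the kernels of $\mu_{aH}$ and $\mu_F$. If $a<0$, then $aH$ has negative degree and so has no sections. ◇

**Proposition II.6**: *The GIGC fails for $r=2,3,5,6,7,8$.*

**Proof**: Fix $b>L\cdot N_1$. Then $N_1$ is a fixed component of $|L+bN|$. For large $a$ it is not a fixed component of $|aL+bN|$, as one sees by taking unions of general lines through the points. So there is a class $F=aL+bN$, with $a\ge1$, such that $N_1$ is fixed in $|F|$ but not in $|F+L|$. Then $\mu_F$ is not surjective. It is not injective either: a nonzero $f\in H^0(F-L)$ gives the kernel element $x_0f\otimes x_1-x_1f\otimes x_0$. ◇

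## III. Main Results

By Lemma II.5, only nef uniform classes $F=(d,m)$ remain. In each case we find the rank of $\mu_F$ and show that $h^0(F)$ equals
$$\chi(F)=\binom{d+2}2-r\binom{m+1}2.$$

### III.i. Five or Fewer General Points

**Theorem III.i.1**: *If $r\le5$ and $F$ is nef and uniform, then $h^0(F)=\chi(F)$ and $\mu_F$ is surjective.*

**Proof**: For $r=1$ we may take $I=(x_1,x_2)^m$, and both claims are clear since $d\ge m$. For $r\ge2$ we have $F=lL+mC$ with $l=d-2m\ge0$. The affine function $i\mapsto(lL+iC)\cdot C$ is nonnegative at $i=0$ and at $i=m$, hence between them. Apply Lemma II.2(b) with $g=0$, and then (2). ◇

### III.ii. Six to Eight General Points

**Theorem III.ii.1**: *Let $6\le r\le8$ and let $F$ be nef and uniform. Then $h^0(F)=\chi(F)$, and $\mu_F$ has maximal rank except in precisely the following cases.*

| $r$ | $F$ | range | $\sigma(F)$ | $\rho(F)$ |
|---|---|---|---|---|
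| 7 | $l(8,3)$ | $l\ge3$ | 7 | $\binom{l-1}2+\binom{l-3}2$ |
| 8 | $l(17,6)$ | $l\ge9$ | 48 | $(l-6)(l-8)$ |
| 8 | $l(17,6)+(3,1)$ | $l\ge6$ | 16 | $(l-3)(l-5)$ |

**Proof**: If $d>3m$, then $F=(d-3m)L+mC$, and Lemma II.2(b) shows that $\mathcal O_X(F)$ and $M(F)$ are acyclic. In particular $\mu_F$ is surjective.

Assume then that $l=3m-d\ge0$. Since $H=(p,q)$ has $p=3q-1$, we can write
$$F=lH+tC,\qquad t=qd-pm,$$
and $t\ge0$ by Lemma II.5. Lemma II.2(b), applied to $\pi'$, gives the following for all $u,v\ge0$:
$$\mathcal O_X(uH+vC)\ \text{ and }\ M'((u+1)H+vC)\ \text{ are acyclic.}\tag{4}$$
Hence $h^0(F)=\chi(F)$ and $\sigma(F)=h^1(M(F))$.

*Six or eight points.* Put $c=1$ if $r=6$ and $c=3$ if $r=8$, so that $L+H=2cC$. We claim that
$$M\cong M'(H-cC).\tag{5}$$
Let $A=cC-N_1$, $A'=H-N_1$ and $D=H-2N_1$. Then
$$A\cdot C=A'\cdot C=2,\qquad 2A-L=2A'-H=D,\qquad D^2=-3.$$
By Lemma II.3 for $\pi$ and for $\pi'$, both $M(A)$ and $M'(A')$ are nonsplit extensions of $\mathcal O_X(D)$ by $\mathcal O_X$. Such extensions are classified by $H^1(-H+2N_1)$, which is one-dimensional by Lemma II.1 for $\pi'$ with $V=\mathcal O(-1)$. The two extension classes are thus nonzero multiples of each other. So $M(A)\cong M'(A')$, which is (5).

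Now put $j=c-t$ and $n=l+2-3j$. By (5) and $C=3H-N$,
$$M(F)\cong M'((l+1)H-jC)=\pi'^*(\Omega(n))\otimes\mathcal O_X(jN).$$
If $j\le0$, this bundle is acyclic by (4), so $\mu_F$ is surjective. If $j\ge1$, apply Lemma II.1. For $n\le1$ it gives $\rho(F)=0$. For $n\ge2$, that is, for $l\ge3j$, it gives
$$\rho(F)=n^2-1>0,\qquad\sigma(F)=2r\binom j2.$$
Maximal rank therefore fails exactly when $j\ge2$ and $l\ge3j$. Since $j\le c$, this never happens for $r=6$. For $r=8$, the values $j=3$ and $j=2$ give the last two rows of the table.

*Seven points.* Here $L+H=3C$, $C^2=2$ and $(2C-L)^2=-3$. Take $A=C$ in Lemma II.3 and twist by $F-C$, to obtain
$$0\to\mathcal O_X(lH+(t-1)C)\to M(F)\to\mathcal O_X((l+1)H+(t-2)C)\to0.$$
If $t\ge1$, both outer terms are acyclic, so $\mu_F$ is surjective. This follows from (4), except for the right-hand term when $t=1$. That term has class $(l-2)H+N$ and is acyclic by Lemma II.1.

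If $t=0$, the outer terms have classes $(l-3)H+N$ and $(l-5)H+2N$, and we apply Lemma II.1 to each. For $l\le2$, neither has sections, so $\mu_F$ is injective. For $l\ge3$, the first is acyclic with $h^0=\binom{l-1}2>0$, and the second has $h^0=\binom{l-3}2$ and $h^1=7$. This gives the first row of the table. ◇

**Example III.ii.2**: We recompute the example $r=8$, $m=205$ of [H1]. By Lemma II.5, $I_d=0$ for $d<579$. For $d=579,580,581,582$, the class $(d,205)$ is
$$3H+11N,\qquad 20H+5N,\qquad 34H+C,\qquad 33H+7C.$$
The corresponding values of $h$ are $10$, $231$, $733$ and $1316$. The first three kernels have dimensions $0$, $14\cdot12$ and $31\cdot29$, and $\mu_d$ is surjective for $d\ge582$. By (1), there are $10$, $201$, $208$ and $16$ generators in degrees $579$ through $582$. The formula $\nu_d-\Delta^3h(d)$ then gives $138$, $216$ and $80$ relations in degrees $581$ through $583$, in agreement with [H1].

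### III.iii. Nine General Points

Every uniform class can now be written as $F=lL+mC$ with $l=d-3m$. It is nef exactly when $l\ge0$.

**Theorem III.iii.1**: *Let $r=9$ and $F=lL+mC$ with $m\ge0$.*

*(a) If $l>0$, then $h^0(F)=\chi(F)$ and $\sigma(F)=0$.*

*(b) If $l=0$, then $h^0(F)=\chi(F)=1$, $\rho(F)=0$ and $\sigma(F)=3m$.*

*(c) If $l<0$, then $h^0(F)=\rho(F)=0$. Moreover, $\sigma(F)=1$ for $l=-1$ and $\sigma(F)=0$ for $l<-1$.*

**Proof**: Since $(lL+iC)\cdot C=3l$, part (a) follows from Lemma II.2(b) and (2).

For (b), the bundles $\mathcal O_C(iC)$ with $1\le i\le m$ are nontrivial of degree zero, so they have no sections. Hence $h^0(mC)=h^0(\mathcal O_X)=1$, and $\mu_F$ is injective. By (a), $h^0(L+mC)=3m+3$, so $\sigma(F)=3m$.

Part (c) follows from Lemma II.5(a) and part (b). ◇

**Proof of Theorem I.2**: Let $r=1$, $4$ or $9$. A uniform class $F$ which is not nef has no sections by Lemma II.5(a), so $\mu_F$ is injective. If $F$ is nef, then $\mu_F$ has maximal rank by Theorem III.i.1 or III.iii.1. Thus the GIGC holds for these $r$, and by Proposition II.6 it fails for all other $r\le9$. ◇
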